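# Riesz bases for subordinate perturbations of normal operators: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the normal operators $G$ with compact resolvent for which every $p$-subordinate perturbation $G+S$ has a Riesz basis of finite-dimensional invariant subspaces. The criterion is a geometric condition on the eigenvalues of $G$, which may lie anywhere in the plane. As a consequence, the theorems of Markus–Matsaev and Wyss hold without the hypothesis that the spectrum lies on finitely many rays. For self-adjoint $G$, Shkalikov's sufficient condition turns out to be necessary.

## 1. Introduction

Throughout, $G$ is a normal operator with compact resolvent on an infinite-dimensional Hilbert space $H$, and $0\le p<1$. Eigenvalues of $G$ are counted with multiplicity, and $N(r)$ is the number of them with modulus at most $r$. An operator $S$ is *$p$-subordinate* to $G$ with bound $b$ if $\mathcal D(G)\subset\mathcal D(S)$ and
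$$\|Su\|\le b\|u\|^{1-p}\|Gu\|^p,\qquad u\in\mathcal D(G).\tag{1}$$

We say that $T=G+S$ has the *Riesz property* if it has compact resolvent and $H$ has a Riesz basis of finite-dimensional $T$-invariant subspaces of $\mathcal D(T)$. Such a basis amounts to a Riesz basis with parentheses consisting of Jordan chains, each chain lying inside one parenthesis [12, §3].

### Known results

Suppose that $\sigma(G)$ lies on finitely many rays from the origin. Wyss [12, Theorem 6.1] proved the Riesz property for every $p$-subordinate $S$ if
$$\liminf_{r\to\infty}N(r)/r^{1-p}<\infty.\tag{2}$$
This improved the Markus–Matsaev theorem [7, Theorem 6.12], which has $\limsup$ in place of $\liminf$. Wyss also treated arbitrary multiplicities when the spectrum has large gaps along the rays [12, Theorem 6.2].

The weakest sufficient condition that I know is due to Shkalikov [11]; see [10, Theorem B] for the self-adjoint statement. It requires, for some $L>b$ and on each ray, that
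$$\liminf_{r\to\infty}\#\{\text{eigenvalues }\lambda\text{ on the ray}:\ \big||\lambda|-r\big|\le Lr^p\}<\infty.\tag{3}$$

Motovilov and Shkalikov [9, 10] extended this to self-adjoint operators with non-discrete spectrum. Mityagin and Siegl [8] treat locally form-subordinate perturbations of self-adjoint operators. We do not pursue these two directions. For spectra not confined to rays, Baranov [1] obtained Riesz bases for certain rank-one perturbations. I know of no earlier basis theorem for general $p$-subordinate perturbations with arbitrarily located spectrum, and of no necessary and sufficient condition, even for self-adjoint $G$.

### New results

Put $h(z)=(1+|z|)^p$. Given $L>0$, attach to each eigenvalue $\lambda$ of $G$ the closed disc
$$D_\lambda=\overline B(\lambda,Lh(\lambda)).$$
Let $U_L$ be the union of these discs. For $X\subset\mathbb C$, let $n_L(X)$ be the number of discs meeting $X$, counted with multiplicity. Define the *depth* of a point by
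$$d_L(z)=\min\{n_L(\gamma):\ \gamma\text{ is a path from }z\text{ to }\mathbb C\setminus U_L\},$$
with $d_L\equiv\infty$ if $U_L=\mathbb C$. Consider the following condition.

> **(C$_L$)** There is $m<\infty$ such that every disc $B(0,r)$ is surrounded by a Jordan curve on which $d_L\le m$.

**Main Theorem.** *The operator $G+S$ has the Riesz property for every $p$-subordinate $S$ if and only if (C$_L$) holds for every $L>0$.*

Both directions are quantitative.

**Theorem 1.** *If (C$_L$) holds and $S$ is $p$-subordinate with bound $b<L$, then $G+S$ has the Riesz property.*

**Theorem 2.** *There is an absolute constant $C$ with the following property. If (C$_L$) fails, there is a $p$-subordinate $S$ with bound $CL$ such that $G+S$ has compact resolvent and a complete system of root vectors, but has no Schauder basis of finite-dimensional invariant subspaces.*

Already for $p=0$, the inequality $b<L$ cannot be relaxed to $b<(1+\delta)L$ for any $\delta>0$ (§7).

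**Corollary 3.** *For any normal $G$ with compact resolvent, (2) implies the Riesz property for all $p$-subordinate $S$.*

**Corollary 4.** *Let $\sigma(G)$ lie on finitely many rays from the origin. The Riesz property holds for all $p$-subordinate $S$ if and only if (3) holds on every ray for every $L$.*

**Corollary 5.** *Let $S$ have bound $b<L$.*

*(a) Suppose all components of $U_L$ are bounded. Then the spectral subspaces of $T$ for these components, together with one for the finitely many remaining eigenvalues, form a Riesz basis. In all but finitely many components, $T$ and $G$ have the same total multiplicity. In particular, if all but finitely many discs $D_\lambda$ have multiplicity one and meet no other disc, then $T$ has a Riesz basis of root vectors without parentheses.*

*(b) Suppose that $d_L$ is bounded, and that distinct eigenvalues of $T$ satisfy $|\mu-\mu'|\ge qh(\mu)$ for some $q>0$. Then the root subspaces of $T$ form a Riesz basis.*

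Corollaries 3 and 5 remove the rays from Wyss's two main theorems. The Main Theorem also reaches well beyond (2): for $p=0$ its condition holds for certain spectra with $N(r)\asymp r^2$ (§7).

Sufficiency rests on a bound for Riesz projections that does not depend on the length or shape of the contour (§3). For necessity, we construct long chains of nearly parallel eigenvectors from weighted Bergman kernels (§§5–6).

## 2. Preliminaries

Let $E$ be the spectral measure of $G$, let $\mathcal R(z)=(T-z)^{-1}$, and let $dA$ be area measure. The function $h\ge1$ is 1-Lipschitz and varies slowly: for fixed $K$,
$$h(w)/h(z)\to1\quad(z\to\infty),\qquad\text{uniformly for }|w-z|\le K\max\{h(z),h(w)\}.\tag{4}$$

For $x\in\mathbb C$, $s>0$ and $\tau\ge1$ we have
$$\int_{B(x,s)}\frac{dA}{h}\le \frac{C_ps^2}{h(x)},\qquad \int_{\{z:\,|z-x|\le\tau h(z)\}}\frac{dA}{h^2}\le C_p\tau^2.\tag{5}$$
For the first inequality, $h\asymp h(x)$ on the disc if $s\le(1+|x|)/2$. Otherwise the disc lies in $B(0,3s)$ and the integral is $O(s^{2-p})$. For the second, the region $1+|z|\le(2\tau)^{1/(1-p)}$ contributes $O(\tau^2)$. On the rest of the domain $|z-x|\le(1+|z|)/2$, so $h(z)\asymp h(x)$.

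By (1) and Young's inequality, $\|Gu\|\le2\|Tu\|+C\|u\|$. Thus $T$ is closed, and it has compact resolvent whenever its resolvent set is nonempty.

If the spectral support of $y$ is at distance at least $t>0$ from $z$, then (1) and the spectral theorem give
$$\|S(G-z)^{-1}y\|\le b\,\frac{(t+|z|)^p}{t}\,\|y\|.\tag{6}$$
The inverse is taken on the corresponding spectral subspace. If $b<L$, then (4), (6) and a Neumann series give $\theta<1$ such that
$$\|S(G-z)^{-1}\|\le\theta,\qquad\|\mathcal R(z)\|\le C/h(z)\qquad\text{for all large }z\in\overline{\mathbb C\setminus U_L}.\tag{7}$$

We also use an elementary fact of plane topology.

**(T)** *If a locally finite union of closed discs has only bounded components, then every disc is surrounded by a Jordan curve that misses the union.*

Indeed, adjoin to the given closed disc the finitely many components that meet it. Enlarge the finitely many discs involved slightly, avoiding tangencies and triple intersections of circles, and take the outer boundary.

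The next lemma combines the Fourier method of Bhatia, Davis and McIntosh [3] with the idea of operator norm localisation [4].

**Lemma 6.** *Let $G_0$ be a normal matrix with spectral measure $E_0$. For every matrix $X$ and every $s>0$,*
$$\|X\|\le \frac Cs\|[G_0,X]\|+C\max_{x\in\sigma(G_0)}\|E_0(B(x,3s))XE_0(B(x,3s))\|,$$
*where $C$ is absolute.*

*Proof.* Let $g(\zeta)=\int e^{i\operatorname{Re}(\bar\xi\zeta)}\hat g(\xi)\,dA(\xi)$. Multiplying the blocks $X_{\lambda\mu}$ by $g((\lambda-\mu)/s)$ is an integral of unitary conjugations against $\hat g$. This operation therefore has norm at most $\|\hat g\|_1$.

Fix $\psi\in C_c^\infty(B(0,1))$ equal to 1 near 0. Put $g_0(\zeta)=(\psi(\zeta/2)-\psi(\zeta))/\zeta$. The function
$$g(\zeta)=\frac{1-\psi(\zeta)}\zeta=\sum_{j\ge0}2^{-j}g_0(2^{-j}\zeta)$$
has $\|\hat g\|_1<\infty$. Write
$$X_{\lambda\mu}=\psi\Big(\frac{\lambda-\mu}s\Big)X_{\lambda\mu}+\frac1s\,g\Big(\frac{\lambda-\mu}s\Big)[G_0,X]_{\lambda\mu}.$$
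The second part has norm at most $Cs^{-1}\|[G_0,X]\|$.

Tile the plane by squares of side $s$. The first part connects only equal or adjacent squares $Q,Q'$, so it is a sum of nine block diagonals. Each block has norm at most $\|\hat\psi\|_1\|E_0(Q)XE_0(Q')\|$. Since $Q\cup Q'\subset B(x,3s)$ for every $x\in Q$, the lemma follows. ∎

## 3. A contour-independent bound for Riesz projections

**Proposition 7.** *Let $\Omega$ be a nonempty bounded open set such that $\partial\Omega$ lies in the resolvent set of $T$ and*
$$\|\mathcal R(z)\|\le M/h(z),\qquad z\in\partial\Omega.$$
*Then the Riesz projection $P_\Omega$ for $\sigma(T)\cap\Omega$ satisfies $\|P_\Omega\|\le C(p,b,M)$.*

*If sets $\Omega_n$ satisfy this hypothesis with the same $M$ and eventually contain every disc, then $P_{\Omega_n}\to I$ weakly.*

*Proof.* Constants in this proof depend only on $p,b,M$ and on indicated parameters. Assume $M\ge1$, and put $\varepsilon=1/(4M)$, $P=P_\Omega$,
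$$\varphi(z)=\min\Big\{1,\frac{\operatorname{dist}(z,\mathbb C\setminus\Omega)}{\varepsilon h(z)}\Big\},\qquad Y=\{z\in\overline\Omega:\operatorname{dist}(z,\partial\Omega)\le\varepsilon h(z)\}.$$
The function $\varphi$ is Lipschitz, $|\nabla\varphi|\le C/h$, and $\nabla\varphi=0$ off $Y$.

A Neumann series about the nearest boundary point gives $\|\mathcal R\|\le4M/h$ on $Y$. Hence $\|G\mathcal R(z)\|\le C(1+|z|)/h(z)$ there, and (1) gives $\|S\mathcal R\|\le C$ on $Y$.

Since $\varphi=1$ near each eigenvalue in $\Omega$, the Cauchy–Pompeiu formula, applied to the principal parts of $\mathcal R$, yields
$$P=\frac1\pi\int_Y\bar\partial\varphi\;\mathcal R\,dA.\tag{8}$$

**Step 1: an integral estimate.** Let $x\in\mathbb C$, $\rho\ge h(x)$ and $k\ge1$. Put $Y_k=Y\cap\{2^k\rho\le|z-x|<2^{k+1}\rho\}$. We claim that
$$\int_{Y_k}\frac{h(x)\,\|S\mathcal R(z)y\|}{h(z)\,|z-x|^2}\,dA(z)\le C2^{-k(1-p)/2}\|y\|,\qquad y\in H.\tag{9}$$

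Let $\|y\|=1$ and $\tau=2^{k/2}$. Split $y=y_z+y_z'$, where $y_z=E(B(z,\tau h(z)))y$. We have
$$S\mathcal R(z)y_z'=(I-S\mathcal R(z))S(G-z)^{-1}y_z'.$$
So (6) gives $\|S\mathcal R(z)y\|\le C\|y_z\|+C\tau^{p-1}$ on $Y$.

By Fubini's theorem and (5), $\int\|y_z\|^2h(z)^{-2}dA\le C\tau^2$. The Cauchy–Schwarz inequality and (5) now give
$$\int_{Y_k}\frac{\|S\mathcal R(z)y\|}{h(z)}\,dA\le C2^k\rho\,\tau+C\tau^{p-1}\frac{(2^k\rho)^2}{h(x)}.$$
Multiplying by $h(x)/(2^k\rho)^2$ proves (9).

**Step 2: a local bound.** Let $K\ge1$ and $\rho=Kh(x)$, and let $u,v$ be unit vectors in $E(B(x,\rho))H$. We claim that
$$|\langle Pu,v\rangle|\le C_K.\tag{10}$$

For $|z-x|>\rho$ put $u_z=(G-z)^{-1}u$ and $v_z=(G^*-\bar z)^{-1}v$. The identities $\mathcal R(z)u=u_z-\mathcal R(z)Su_z$ and $(G-z)\mathcal R(z)=I-S\mathcal R(z)$ give
$$\langle\mathcal R(z)u,v\rangle=F(z)+\langle S\mathcal R(z)Su_z,v_z\rangle,\qquad F(z)=\langle u_z,v\rangle-\langle Su_z,v_z\rangle.$$
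On $E(B(x,\rho))H$ the norm of $S$ is at most $b(|x|+\rho)^p\le C_Kh(x)$. Thus $F$ is holomorphic for $|z-x|>\rho$, and $|F|\le C_K/\rho$ for $|z-x|\ge2\rho$.

Choose a cutoff $0\le\beta\le1$ that equals 1 on $B(x,2\rho)$, vanishes outside $B(x,3\rho)$, and has $|\nabla\beta|\le1/\rho$. From (8) and integration by parts,
$$\pi\langle Pu,v\rangle=\int\beta\,\bar\partial\varphi\,\langle\mathcal Ru,v\rangle\,dA+\int\varphi F\,\bar\partial\beta\,dA+\int(1-\beta)\,\bar\partial\varphi\,\langle S\mathcal RSu_z,v_z\rangle\,dA.\tag{11}$$
The first integral is bounded by $C_K$, because $h\ge c_Kh(x)$ on $B(x,3\rho)$. The bound on $F$ gives the same for the second.

For the third, put $y_j=S((G-x)/\rho)^ju$. These vectors do not depend on $z$, and $\|y_j\|\le C_Kh(x)$. Expanding $u_z$ in a geometric series gives
$$|\langle S\mathcal R(z)Su_z,v_z\rangle|\le\frac2{|z-x|^2}\sum_{j\ge0}2^{-j}\|S\mathcal R(z)y_j\|,\qquad|z-x|\ge2\rho.$$
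By (9), the contribution of $Y_k$ is at most $C_K2^{-k(1-p)/2}$. Summing over $k$ proves (10).

**Step 3: the global bound.** We know that $\|P\|$ is finite. Let $r\ge1$ and let $u\in E(\overline B(0,r))H$ be a unit vector. Then
$$\|GPu\|\le2\|PTu\|+C\|P\|\le Cr\|P\|.$$
Since $[G,P]u=PSu-SPu$, inequality (1) gives
$$\|[G,P]E(\overline B(0,r))\|\le Cr^p\|P\|.\tag{12}$$

Put $r_k=2^kr_0$, where $r_0\ge2$. Let $F_0=E(\{|\lambda|\le r_0\})$, and let $F_k=E(\{r_{k-1}<|\lambda|\le r_k\})$ for $k\ge1$.

Suppose $|j-k|\ge2$, and put $n=\max(j,k)$. On one of the two corresponding spectral subspaces $|\lambda|\ge r_n/2$, and on the other $|\lambda|\le r_n/4$. Therefore
$$\|F_jPF_k\|\le\frac4{r_n}\|F_j[G,P]F_k\|\le Cr_n^{p-1}\|P\|.$$
The sum over all such pairs is at most $Cr_0^{p-1}\|P\|$. Fix $r_0$ so that this is at most $\|P\|/2$. The three remaining block diagonals then give
$$\|P\|\le6\sup_k\|X_k\|,\qquad X_k=(F_k+F_{k+1})P(F_k+F_{k+1}).$$

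Apply Lemma 6 to $X_k$ on $(F_k+F_{k+1})H$, with $s=ar_k^p$ and $a\ge1$. Every eigenvalue $x$ of $G$ on this subspace satisfies $3s\le3ar_0h(x)$. By (10) and (12),
$$\|P\|\le Ca^{-1}\|P\|+C_a.$$
Taking $a$ large proves the uniform bound.

**Step 4: weak convergence.** Take $x=0$, fix $K,u,v$, and apply (11) to $\Omega_n$. On any fixed disc, eventually $\varphi=1$. So the first integral eventually vanishes, and the third tends to 0 by the summable bound in Step 2.

Since $F(z)=-\langle u,v\rangle/z+O(z^{-2})$ at infinity, the second integral eventually equals $\pi\langle u,v\rangle$. Vectors with bounded spectral support are dense, and the projections are uniformly bounded. Hence $P_{\Omega_n}\to I$ weakly. ∎

## 4. Proof of Theorem 1

We apply the artificial-gap device of Markus and Matsaev [7, §5] along a path.

**Lemma 8.** *Let $b<L$ and $m<\infty$. There are constants $\varepsilon,r_0>0$ and $n\ge1$, and for each $\eta>0$ a constant $M_\eta$, such that the following holds whenever $|z|\ge r_0$ and $d_L(z)\le m$.*

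*(i) The disc $B(z,2\varepsilon h(z))$ contains at most $n$ points of $\sigma(T)$.*

*(ii) If $|w-z|\le\varepsilon h(z)$ and $\operatorname{dist}(w,\sigma(T))\ge\eta h(z)$, then $\|\mathcal R(w)\|\le M_\eta/h(z)$.*

*Proof.* Write $h=h(z)$. Fix $L'\in(b,L)$ and put $\varepsilon=(L-L')/10$. All estimates below hold for $|z|$ large.

Take a path realising $d_L(z)$, and stop it at its first point $z_1$ in $\overline{\mathbb C\setminus U_L}$. Call the resulting path $\gamma$. Before its endpoint it is covered by at most $m$ discs, so (4) gives $\gamma\subset\overline B(z,4mLh)$.

Let $V$ be the open $5\varepsilon h$-neighbourhood of $\gamma$. Let $\Pi$ be the spectral projection of $G$ for the eigenvalues whose discs meet $\gamma$. Its rank is at most $m$. By (4), all other eigenvalues are at distance at least $L'h$ from $V$. With $c=(8m+4)L$, the whole spectrum of the normal operator $G'=G+ch\Pi$ is therefore at distance at least $L'h$ from $V$.

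For $w\in V$, inequality (1) gives
$$\|S(G'-w)^{-1}\|\le\frac{b(|z|+Ch)^p}{L'h}\le\theta'<1,$$
with $\theta'$ independent of $z$. Hence $\mathcal R_1(w)=(G'+S-w)^{-1}$ exists and has norm at most $C/h$. Put
$$f(w)=\det(I-ch\Pi\mathcal R_1(w)),\qquad w\in V.$$

An operator $X$ of rank at most $m$ satisfies
$$|\det(I+X)|\le(1+\|X\|)^m,\qquad\|(I+X)^{-1}\|\le\frac{(1+\|X\|)^m}{|\det(I+X)|},$$
the latter when the determinant is nonzero (see [12, §5]). Thus $f$ is holomorphic, $|f|\le C$, its zero set is $\sigma(T)\cap V$, and
$$\|\mathcal R(w)\|\le\frac C{h|f(w)|}.$$
Moreover, $1/f(z_1)=\det(I+ch\Pi\mathcal R(z_1))$, so (7) gives $|f(z_1)|\ge1/C$.

Rescale by $w\mapsto(w-z)/h$. Any sequence of these configurations has a subsequence along which the paths converge in the Hausdorff metric, the endpoints $z_1$ converge, and the functions $f$ converge locally uniformly on the $5\varepsilon$-neighbourhood of the limit set. That neighbourhood is connected and contains $B(0,5\varepsilon)$. The limit function is nonzero at the limit of the endpoints, so it is not identically zero.

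By Hurwitz's theorem, the numbers of zeros in $B(0,2\varepsilon)$ stay bounded along the subsequence. Also, $f$ cannot tend to zero at points of $\overline B(0,\varepsilon)$ that stay at distance at least $\eta$ from its zeros. Both assertions follow by contradiction. ∎

*Proof of Theorem 1.* By (7), $T$ has compact resolvent. Let $\Gamma$ be a curve from (C$_L$) surrounding a large disc. With the constants of Lemma 8, put $\eta=\varepsilon/(100n)$, and consider the discs $\overline B(\mu,2\eta h(\mu))$ for $\mu\in\sigma(T)$.

A component of their union that meets $\Gamma$ at $z$ lies in $B(z,\varepsilon h(z))$. Indeed, by (4), any connected union of at most $n+1$ of the discs that contains $z$ lies in that ball. By (i), the ball contains at most $n$ centres.

Adjoin all these components to the closed region bounded by $\Gamma$, and let $\Omega$ be the interior of the result. Each $w\in\partial\Omega$ lies within $\varepsilon h(z)$ of some $z\in\Gamma$, and lies in none of the open discs. By (4) and (ii), $\|\mathcal R(w)\|\le2M_\eta/h(w)$.

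Choose such sets with $\overline{\Omega_k}\subset\Omega_{k+1}$ and $\bigcup_k\Omega_k=\mathbb C$. Put $Q_k=P_{\Omega_k}-P_{\Omega_{k-1}}$, where $\Omega_0=\emptyset$. For a finite set $J$, the sum $\sum_{k\in J}Q_k$ is the Riesz projection for
$$\bigcup_{k\in J}(\Omega_k\setminus\overline{\Omega_{k-1}}).$$
The boundary of this set lies in $\bigcup_k\partial\Omega_k$. Proposition 7 therefore bounds all finite sums $\sum\pm Q_k$ by a single constant $C$. Averaging over signs gives
$$C^{-2}\sum\|x_k\|^2\le\Big\|\sum x_k\Big\|^2\le C^2\sum\|x_k\|^2$$
for finite families $x_k\in Q_kH$. These subspaces span a dense set, because $P_{\Omega_k}\to I$ weakly. So they form a Riesz basis. ∎

## 5. Two finite-dimensional models

In §§5–6, all constants $C$ are absolute. For a finite set $Z\subset\mathbb C$, call a matrix $A$ *$Z$-linked* if it has unit eigenvectors $x_z$, $z\in Z$, with
$$Ax_z=zx_z,\qquad\operatorname{dist}(x_z,\mathbb Cx_w)\le C|z-w|\quad(z,w\in Z).$$

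**Lemma 9.** *For finite $Z\subset\overline B(0,3)$ there is a $Z$-linked matrix of size $\#Z$ and norm at most 4.*

*Proof.* Restrict four times the backward shift on $\ell^2$ to the span of the vectors $(1,z/4,(z/4)^2,\dots)$, $z\in Z$. These are eigenvectors of norm at least 1, and they depend on $z\in\overline B(0,3)$ in a Lipschitz way. ∎

The second model needs large multiplicities only near the boundary of a prescribed set.

**Lemma 10.** *For each $R>10$ there is $M(R)\ge1$ with the following property. Let $W\subset\mathbb C$ be open and nonempty. Let $Z\subset B(0,R)$ satisfy $\#Z\le R^2/2$ and $\operatorname{dist}(z,W)\le3$ for all $z\in Z$.*

*Then there are a $Z$-linked matrix $A$ and a normal matrix $G_0$ with $\|A-G_0\|\le10$. Every eigenvalue $\xi$ of $G_0$ is a Gaussian integer with $|\xi|\le4R$, and is of one of two types:*

- *boundary type: $\operatorname{dist}(\xi,\partial W)\le10$, and the multiplicity is at most $M(R)$;*
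- *interior type: $B(\xi,10)\subset W$, and the multiplicity is at most $C$.*

*Proof.* We construct matrices with the complex conjugate eigenvalues. Entrywise conjugation then gives the lemma.

Put $\delta(\zeta)=\operatorname{dist}(\zeta,W)$. Choose a smooth $0\le\omega\le1$ that equals 1 on $\{5\le\delta\le6\}$ and is supported in $\{4<\delta<7\}$. Let $\Delta=B(0,5R)$, and choose a real function $\Phi$, smooth near $\overline\Delta$, with
$$\partial\bar\partial\Phi=\kappa:=1+R^{R^2+2}\omega.$$
We work in $L^2(\Delta,e^{-\Phi}dA)$. Let $\mathcal B$ be its subspace of holomorphic functions, $k_z$ the reproducing kernels of $\mathcal B$, and $\mathcal M=\operatorname{span}\{k_z:z\in Z\}$.

We use Hörmander's theorem [6, Theorem 2.2.1′] in the following form. If $\Psi$ is subharmonic on $\Delta$ and $\partial\bar\partial\Psi\ge\kappa/2$ as distributions, then $\bar\partial u=g$ has a solution with
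$$\int|u|^2e^{-\Psi}dA\le2\int|g|^2\kappa^{-1}e^{-\Psi}dA,\tag{13}$$
whenever the right side is finite. The singular weights below are a standard device in interpolation theory; compare [2].

**Step 1: the operator.** Let $A_0f$ be the orthogonal projection of $\bar\zeta f$ onto $\mathcal B$. Then $A_0k_z=\bar zk_z$. For $f\in\mathcal B$, the function $\bar\zeta f-A_0f$ is the minimal solution of $\bar\partial u=f$. By (13),
$$\|\bar\zeta f-A_0f\|\le\sqrt2\,\|f\|.\tag{14}$$

**Step 2: concentration.** Define $\chi=\chi_0\chi_1$, where
$$\chi_0=\min\{1,(6-\delta)_+\},\qquad\chi_1=\min\{1,(3-|\zeta|/R)_+\}.$$
We claim that
$$\|\chi f\|\ge\tfrac12\|f\|,\qquad f\in\mathcal M.\tag{15}$$

Let $v_0(\zeta)=\log|\zeta|^2+1-|\zeta|^2$ for $|\zeta|<1$, and $v_0=0$ elsewhere. Then $v_0\le0$ and $\partial\bar\partial v_0\ge-1$. Put
$$v(\zeta)=\sum_{z\in Z}v_0((\zeta-z)/R).$$
We have $\partial\bar\partial v\ge-1/2$, and $v=0$ outside $B(0,2R)$. The set $\{5\le\delta\le6\}$ is at distance at least 1 from $Z$, so $e^{-v}\le R^{R^2}$ on it. Consequently
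$$|\bar\partial\chi|^2e^{-v}/\kappa\le R^{-2}.$$

Apply (13) with $\Psi=\Phi+v$ and $g=f\bar\partial\chi$. Since $v\le0$, the solution satisfies $\|u\|\le\sqrt2R^{-1}\|f\|$. It is holomorphic near $Z$, and it vanishes on $Z$ because $e^{-v}$ is not integrable near any point of $Z$.

Thus $\chi f-u\in\mathcal B$ agrees with $f$ on $Z$, so its orthogonal projection onto $\mathcal M$ is $f$. Hence $\|f\|\le\|\chi f\|+\|u\|$, which gives (15).

**Step 3: discretisation.** Consider the Gaussian integers $\xi$ whose centred unit squares $Q_\xi$ meet $\operatorname{supp}\chi$. They satisfy $|\xi|\le3R+1$ and $\delta(\xi)\le7$. Put $\kappa_\xi=\sup_{B(\xi,3)}\kappa$. Subtracting a logarithmic potential, we can write
$$\Phi=2\operatorname{Re}g_\xi+\Phi_\xi\quad\text{on }B(\xi,3),$$
with $g_\xi$ holomorphic and $|\Phi_\xi|\le C\kappa_\xi$.

Let $V_\xi\subset L^2(Q_\xi,e^{-\Phi}dA)$ consist of $e^{g_\xi}$ times the polynomials of degree less than $n_\xi$. For $f\in\mathcal B$, Taylor expansion of $fe^{-g_\xi}$ gives
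$$\operatorname{dist}(f|_{Q_\xi},V_\xi)\le e^{C\kappa_\xi}3^{-n_\xi}\|f1_{B(\xi,3)}\|.$$
Choose $n_\xi\le C\kappa_\xi$ so that the coefficient on the right is at most $1/28$.

Let $\Pi$ be the orthogonal projection onto $\bigoplus V_\xi$. Each point lies in at most 49 of the discs $B(\xi,3)$, so the total approximation error is at most $\|f\|/4$. By (15),
$$\tfrac14\|f\|\le\|\Pi f\|\le\|f\|,\qquad f\in\mathcal M.\tag{16}$$

On $\bigoplus V_\xi$ put $G_0=\bigoplus\bar\xi I$. Define $A\Pi f=\Pi A_0f$ for $f\in\mathcal M$, and let $A=G_0$ on the orthogonal complement of $\Pi\mathcal M$. Since $|\zeta-\xi|\le1$ on $Q_\xi$, (14) and (16) give
$$\|(A-G_0)\Pi f\|\le(\sqrt2+1)\|f\|\le10\|\Pi f\|.$$

Every $n_\xi$ is bounded by a function of $R$. If $\operatorname{dist}(\xi,\partial W)>10$, then $\delta(\xi)\le7$ forces $B(\xi,10)\subset W$. In that case $\kappa_\xi=1$ and $n_\xi\le C$.

**Step 4: linking.** Let $z\in Z$. On $B(z,1)$ we have $\kappa=1$, so $\Phi=2\operatorname{Re}g+|\zeta-z|^2$ with $g$ holomorphic. Let $y_w$ be the multiple of $k_w$ representing the functional $f\mapsto f(w)e^{-g(w)}$. Cauchy estimates give
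$$\|y_w-y_z\|\le C|w-z|\qquad\text{for }|w-z|\le1/2.$$

Take a standard cutoff $\vartheta\in C_c^\infty(B(z,1))$ equal to 1 on $B(z,1/2)$. Solve $\bar\partial u=e^g\bar\partial\vartheta$ using (13) with $\Psi=\Phi+v_0((\zeta-z)/2)$. Then $f=\vartheta e^g-u$ belongs to $\mathcal B$ and satisfies $\|f\|\le C$ and $f(z)e^{-g(z)}=1$. Thus $\|y_z\|\ge1/C$.

By (16), the eigenvectors $\Pi k_z/\|\Pi k_z\|$ satisfy the linking inequality when $|z-w|\le1/2$. For larger distances it is trivial. ∎

## 6. Proof of Theorem 2

Fix $L>0$. We construct $S$ such that a Schauder basis of finite-dimensional invariant subspaces for $G+S$ would force (C$_L$).

### 6.1. Geometry

Put $\ell=Kh$, where $K/L\ge4$ is a large absolute constant to be fixed in §6.3. For $R\ge1$, call a point $c$ *$R$-far* if $|c|>200R\ell(c)+2$ and
$$0.99\le\ell(w)/\ell(c)\le1.01\quad\text{whenever }|w-c|\le100R\max\{\ell(w),\ell(c)\}.$$
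By (4), all points of large modulus are $R$-far. All packing estimates below are made near far points, so their constants are absolute.

Fix an orthonormal eigenbasis of $G$. Let $\Lambda(z)$ be the set of basis vectors with eigenvalue in $\overline B(z,2\ell(z))$, and put $\nu(z)=\#\Lambda(z)$. The function $\nu$ is upper semicontinuous. For 1-far $z$,
$$\nu(z)\ge\min\{d_L(z),K/(3L)\}.\tag{17}$$
To see this, take a segment of length $\ell(z)$ starting at $z$. It meets at most $\nu(z)$ discs $D_\lambda$, each of diameter at most $3Lh(z)$. Either it contains a point outside $U_L$, or these discs cover it.

Define the finite-valued function
$$d(z)=\min\{d_L(z),\log(1+|z|)\}.$$
Suppose $c$ is $R$-far and $\gamma\subset B(c,5R\ell(c))$ is a path from $z$ to $w$. Suppose also that each point of $\gamma$ lies in some disc $\overline B(a,\ell(a))$ with $\nu(a)\le m$, where $m\ge1$. Then
$$|d(z)-d(w)|\le n_L(\gamma)+1\le C_0R^2m,\tag{18}$$
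with $C_0$ absolute. The first inequality follows by concatenating paths. For the second, cover $\gamma$ by $CR^2$ discs of radius $\ell(c)/4$ centred on $\gamma$. Each of them meets at most $m$ discs $D_\lambda$.

An *$s$-net* is a maximal subset of $\mathbb C$ whose distinct points satisfy $|a-a'|\ge s\min\{\ell(a),\ell(a')\}$. It is locally finite, and the open discs $B(a,s\ell(a))$ about its points cover $\mathbb C$.

Fix a 1-net $\mathcal N$ and put $B_a=\overline B(a,\ell(a))$. Call $a,a'\in\mathcal N$ *neighbours* if $B_a\cap B_{a'}\ne\emptyset$. For 1-far $a\in\mathcal N$ and an integer $q\ge1$, define the *star*
$$Z_q(a)=\{a+\tfrac kq(a'-a):\ a'\text{ a neighbour of }a,\ k=0,\dots,q\}.$$
It has at most $Cq$ points, all within $2.01\ell(a)$ of $a$.

### 6.2. The blocks

A *block centred at $c$* is obtained by applying Lemma 9 or 10 in the coordinate $(z-c)/\ell(c)$ and then returning to the coordinate $z$. In Lemma 9 we take $G_0=0$. So a block consists of a matrix $c+\ell(c)A$ and a normal matrix $c+\ell(c)G_0$, which differ by at most $10\ell(c)$ in norm. Fix an orthonormal eigenbasis of each such normal matrix, and call its vectors *slots*.

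The numbers $C_1,C_2,C_3$ below are sufficiently large absolute constants.

**Small blocks.** For each 1-far $a\in\mathcal N$ with $q(a):=\lfloor\nu(a)/C_1\rfloor\ge1$, take the block from Lemma 9 centred at $a$, with $Z=Z_{q(a)}(a)$.

**Large blocks.** For each level $j\ge1$, put
$$R_j=C_2j,\qquad m_j=C_32^jM(R_j).$$
Choose numbers $t_j$ with
$$t_{j+1}>12t_j,\qquad t_j/4\ge\max\{K/(3L),\,C_0R_j^2m_j\}.$$
Take them so large that, whenever $d(z)\ge t_j/4$, every $c$ with $|c-z|\le100R_j\max\{\ell(c),\ell(z)\}$ is $R_j$-far. This is possible because $d(z)\le\log(1+|z|)$.

Fix an $(R_j/2)$-net $\mathcal N_j$. For $c\in\mathcal N_j$, let $\Gamma_{j,c}$ be the circle $|z-c|=R_j\ell(c)/2$, and put
$$F_{j,c}=\{a\in\mathcal N:\ B_a\cap\Gamma_{j,c}\ne\emptyset,\quad\nu(a)<m_j,\quad t_j/2\le d(a)\le2t_{j+1}\}.$$

If $F_{j,c}\ne\emptyset$, take the block from Lemma 10 centred at $c$, with the following data:

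- $R=R_j$;
- $Z=\bigcup_{a\in F_{j,c}}Z_j(a)$;
- $W$ is the union of those components of the open set $\{z\in B(c,5R_j\ell(c)):\nu(z)<m_j\}$ that meet $F_{j,c}$.

We have $\#F_{j,c}\le CR_j$, so $\#Z\le CR_jj\le R_j^2/2$ for large $C_2$. The other hypotheses of Lemma 10 follow from $F_{j,c}\subset W$ and the size of the stars. By (18),
$$t_j/4\le d\le3t_{j+1}\quad\text{on }W.\tag{19}$$
At each level, the discs $B(c,6R_j\ell(c))$ belonging to blocks have overlap at most $C$.

### 6.3. Placing the blocks in $H$

We give each slot a finite nonempty list of basis vectors of $G$. The *load* of a basis vector $e$ is the sum of $1/\#(\text{list})$ over all slots whose list contains $e$. There are three kinds of slots, and each kind will contribute at most $1/3$ to any load.

*Slots of a small block centred at $a$* receive the list $\Lambda(a)$. There are at most $C\nu(a)/C_1$ such slots, and a given $e$ lies in $\Lambda(a)$ for at most $C$ centres $a$. The contribution is at most $C/C_1\le1/3$.

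*Slots of boundary type at level $j$.* If the slot has eigenvalue $\xi$, choose $w\in\partial W$ with $|w-\xi|\le10\ell(c)$. Then $w$ lies in the open disc $B(c,5R_j\ell(c))$. Since $W$ is a union of components, this forces $\nu(w)\ge m_j$. Give the slot the list $\Lambda(w)$. At each level, a given $e$ is listed for at most $C$ pairs $(c,\xi)$. The contribution is at most
$$C\sum_jM(R_j)/m_j\le C/C_3\le1/3.$$

*Slots of interior type at level $j$.* Give a slot with eigenvalue $\xi$ the list $\Lambda(\xi)$. By (17) and (19), this list has at least $K/(3L)$ elements. The eigenvalue $\lambda$ of each listed vector lies in $W$, so $t_j/4\le d(\lambda)\le3t_{j+1}$. A given $e$ is therefore listed at no more than two levels, and for at most $C$ slots at each of them. The contribution is at most $CL/K$. We fix $K/L$ so that this is at most $1/3$.

All loads are now at most 1. Hence the lists of any $n$ slots together contain at least $n$ vectors. By Hall's marriage theorem for families of finite sets [5], we can assign distinct basis vectors to all slots, each from its own list.

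This identifies the blocks with operators $T_\alpha$ on mutually orthogonal finite-dimensional subspaces $H_\alpha$ that reduce $G$. In a block centred at $c$, the eigenvalue of a slot differs from that of its assigned vector by at most $13\ell(c)$. Thus
$$\|T_\alpha-G|_{H_\alpha}\|\le23\ell(c).$$
Every eigenvalue $\lambda$ of $G|_{H_\alpha}$ satisfies $|\lambda|\ge1$ and $\ell(c)\le CK|\lambda|^p$.

Let $S_0=\bigoplus(T_\alpha-G|_{H_\alpha})$, extended by zero on the unused basis vectors. By Hölder's inequality,
$$\|S_0u\|\le CK\||G|^pu\|\le CL\|u\|^{1-p}\|Gu\|^p.$$

The operator $T_0=G+S_0$ is an orthogonal sum of finite matrices. Their smallest singular values tend to infinity, by the last inequality and the compactness of the resolvent of $G$. So $T_0$ has compact resolvent. Its root subspaces $\mathcal L_\mu$ span a dense set, and its Riesz projections $P_\mu$ have trivial common kernel.

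### 6.4. Joining the blocks

For each nonzero $\mu\in\sigma(T_0)$, choose an operator $J_\mu$ on $\mathcal L_\mu$ such that $T_0|_{\mathcal L_\mu}+J_\mu$ is similar to a single Jordan block with eigenvalue $\mu$. To do so, put small nonzero numbers in the vacant superdiagonal positions of a Jordan form. We can make $\sum\|J_\mu P_\mu\|$ as small as we like.

The bounded operator $S_1=\sum J_\mu P_\mu$ vanishes on $\ker G\subset\mathcal L_0$. It is therefore $p$-subordinate to $G$, and we may take its bound to be at most $L$. Put $S=S_0+S_1$ and $T=G+S$.

The operator $T$ commutes with every $P_\mu$. If $(T-z)^kx=0$, then $P_\mu x=0$ for all $\mu\ne z$. Hence $T$ has the same eigenvalues and root subspaces as $T_0$. By the Fredholm alternative, $T$ has compact resolvent. Its root vectors are complete.

### 6.5. A basis forces (C$_L$)

Suppose $T$ has a Schauder basis of finite-dimensional invariant subspaces. Its partial sum projections $\Pi_n$ have finite rank, are uniformly bounded, and tend strongly to $I$. They commute with the resolvent of $T$, because the resolvent preserves each subspace of the basis.

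A projection commuting with a single Jordan block is $0$ or $I$. So for $\mu\ne0$, the projection $\Pi_n$ acts on $\mathcal L_\mu$ as a scalar $\epsilon_n(\mu)\in\{0,1\}$.

Let $z,w$ be consecutive points on an arm of a star $Z_q(a)$ used in some block. The eigenvectors of that block satisfy $x_z\in\mathcal L_z$, $x_w\in\mathcal L_w$ and $\operatorname{dist}(x_z,\mathbb Cx_w)\le C/q$. If $\epsilon_n(z)\ne\epsilon_n(w)$, one of $\Pi_n$ and $I-\Pi_n$ fixes $x_z$ and annihilates $x_w$. Then
$$1\le C(1+\|\Pi_n\|)/q.$$
Consequently there is $j_0\ge1$ such that every $\epsilon_n$ is constant on every star used with $q\ge j_0$.

Let $X\subset\mathcal N$ consist of the 1-far points with $q(a)\ge j_0$, together with all points of the sets $F_{j,c}$ with $j\ge j_0$. Neighbouring points of $X$ have the same value of $\epsilon_n$. For fixed $a\in X$ we have $\epsilon_n(a)=1$ for large $n$. Since $\Pi_n$ has finite rank, only finitely many points of $X$ can be reached from $a$ by chains of neighbours in $X$.

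Thus $\bigcup_{a\in X}B_a$ has only bounded components. By (T), for every large $r$ there is a Jordan curve $\Gamma$ that surrounds $B(0,r)$ and misses this union. Every $a\in\mathcal N$ with $B_a\cap\Gamma\ne\emptyset$ satisfies
$$a\notin X,\qquad\nu(a)<C_1j_0.\tag{20}$$

Choose $j_1\ge j_0$ such that $m_j\ge C_1j_0$ for all $j\ge j_1$. We claim that $d<t_{j_1}$ on $\Gamma$.

If not, there are $z\in\Gamma$ and $j\ge j_1$ with $t_j\le d(z)<t_{j+1}$. The point $z$ lies inside a circle $\Gamma_{j,c}$, and $c$ is $R_j$-far. This circle does not surround 0, whereas $\Gamma$ does. So we can follow $\Gamma$ from $z$ to a first point $z'\in\Gamma_{j,c}$. Choose $a\in\mathcal N$ with $z'\in B_a$, and continue along the segment from $z'$ to $a$.

By (20), estimate (18) applies to this path with $m=m_j$. It gives $|d(a)-d(z)|\le t_j/4$. Since also $\nu(a)<m_j$, we get $a\in F_{j,c}\subset X$. This contradicts (20) and proves the claim.

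The number $t_{j_1}$ does not depend on $r$. Once $\log(1+r)\ge t_{j_1}$, the claim says that $d_L<t_{j_1}$ on $\Gamma$. This is (C$_L$). Theorem 2 follows, and with it the Main Theorem. ∎

## 7. Corollaries and examples

**Proof of Corollary 3.** Fix $L$, and choose arbitrarily large $r$ with $N(3r)\le Cr^{1-p}$. Then
$$\int_r^{2r}n_L(\{|z|=s\})\,ds\le2Lh(3r)N(3r)\le mr,$$
with $m$ independent of $r$. So some circle of radius $s\in[r,2r]$ meets at most $m$ discs. Their radii are $O(r^p)$, so for large $r$ they do not cover the circle. Hence $d_L\le m$ on it, and Theorem 1 applies. ∎

**Proof of Corollary 4.** Suppose (3) fails for some $L$ on some ray. The number of discs $\overline B(\lambda,2Lh(\lambda))$ containing a point of that ray then tends to infinity along it. So does $d_{2L}$. Every curve surrounding $B(0,r)$ meets the ray outside that disc, so (C$_{2L}$) fails. Apply Theorem 2.

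Conversely, fix $L$. On each ray, choose a large radius at which the count in (3), with $2L$ in place of $L$, is at most a fixed $m$. Cross each ray along the circular arc of that radius, and join consecutive arcs along the bisectors between the rays. Far from the origin the bisectors miss $U_L$, and each arc meets at most $m$ discs. Thus (C$_L$) holds for every $L$. ∎

**Proof of Corollary 5.** In both cases (C$_L$) holds, in case (a) by (T). So the root vectors are complete by Theorem 1.

(a) By (7), Proposition 7 applies with one constant to the interior of any finite union of distant components of $U_L$. Only finitely many eigenvalues lie outside the distant components. Averaging over signs as in §4 gives the Riesz basis. Estimate (7) holds uniformly for $G+tS$, $0\le t\le1$. The Riesz projection for a distant component is therefore continuous in $t$ and has constant rank.

(b) For small fixed $\eta$, the discs $\overline B(\mu,\eta h(\mu))$ about distant eigenvalues of $T$ are disjoint. Lemma 8 with $z=\mu$ bounds $h\|\mathcal R\|$ uniformly on their boundaries. Apply Proposition 7 to finite unions of the open discs and conclude as in (a). ∎

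**Sharpness of $b<L$.** Let $p=0$, and let $G$ have eigenvalues $k=1,2,\dots$ with multiplicities $k+1$. Then (C$_L$) holds for every $L<1/2$. Given $b>1/2$, choose $b'\in(1/2,b)$. On the $k$-th eigenspace, let $S_0$ be a copy of $b'$ times the backward shift, restricted to the span of the vectors
$$(1,z/b',(z/b')^2,\dots),\qquad z=-\tfrac12+\tfrac jk,\quad j=0,\dots,k.$$
Consecutive blocks of $G+S_0$ share the eigenvalue $k+1/2$. Add $S_1$ as in §6.4, keeping $\|S_0+S_1\|\le b$.

If there were a basis, the argument at the start of §6.5 would show that each $\epsilon_n$ is constant on all eigenvalues beyond a point independent of $n$. This is impossible for finite-rank projections tending strongly to $I$.

**Two-dimensional spectra.** Let $p=0$, and let all eigenvalues of $G$ be simple. If $\sigma(G)=\mathbb Z+i\mathbb Z$, then every perturbation of norm less than $1/2$ has a Riesz basis of root vectors, by Corollary 5. On the other hand $U_1=\mathbb C$, so some bounded perturbation has no Schauder basis of finite-dimensional invariant subspaces.

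Now delete from the lattice all points in the discs
$$B(w,k),\qquad w\in n_k(\mathbb Z+i\mathbb Z)\setminus\{0\},\quad k\ge1,$$
where $n_k\ge2k$. This removes at most $Cr^2\sum k^2/n_k^2$ points from $\overline B(0,r)$. If $n_k$ grows fast enough, then $N(r)\ge3r^2$ for large $r$.

For any $L$, choose $k>L$. Every point of the plane lies within $2n_k$ of a centre $w$, and $w\notin U_L$. So $d_L$ is bounded for every $L$. Hence every bounded perturbation of this operator has the Riesz property, although $N(r)$ grows quadratically.
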